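# The exact instance-optimality constant and sparsity thresholds of $\ell^p$ minimization, $0<p<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saab and Yılmaz proved that $\ell^p$ minimization with $M$ Gaussian or spherical measurements in $\mathbb R^N$ is $(2,2)$ instance optimal in probability, with a large constant, for sparsity at most a small multiple of $M/\log(N/M)$. We determine the asymptotically exact constant and the exact range of sparsity. For small sparsity the constant is $\sqrt{2-p}$, and the squared error caused by a fixed noise vector $e$ is $(1-p)\|e\|_2^2$. We also determine the exact threshold for their uniform guarantee and the exact constant in the $\ell^p$ quotient property.

## 1. Introduction

Fix $0<p<1$. Let $A$ be an $M\times N$ matrix with independent $\mathcal N(0,1/M)$ entries and columns $A_i$. The measurement matrix is $\Phi=A\Lambda$, where either $\Lambda=I$ or $\Lambda=\operatorname{diag}(1/\|A_i\|)$. In the second case the columns are independent and uniform on the sphere. All results hold in both cases.

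We write $\|\cdot\|$ for Euclidean and operator norms, and $\sigma_S(x)_r$ for the error of best $S$-term approximation in $\ell^r$. Let $\Delta_p(y)$ be the set of global minimizers of $\|z\|_p$ subject to $\Phi z=y$. Put
$$L=\log(N/M),\qquad m=\frac{M}{2L}.$$

### Previous results

The main theorem of Saab and Yılmaz [1] assumes $N\ge M\log^2M$ and $S\le c_1M/L$. It gives two bounds on $\hat x\in\Delta_p(\Phi x+f)$, each failing with probability exponentially small in $M$:

* **(I)** $\|\hat x-x\|\le C(\|f\|+S^{1/2-1/p}\sigma_S(x)_p)$ for all $x$ and $f$;
* **(II)** for any fixed $x$, $\|\hat x-x\|\le C(\|f\|+\sigma_S(x)_2)$ for all $f$.

Their proof uses the inclusion $\Phi(B_p^N)\supset C(p)^{-1}(\mu^2L/M)^{1/p-1/2}B_2^M$, with $\mu^2<1/2$. The factor $C(p)$ enters $C$. It is about $6\cdot10^4$ at $p=1/2$, and it is $\exp(\Theta(p^{-2}\log(1/p)))$ as $p\to0$. This quotient method is due to Wojtaszczyk [2] for $p=1$, where it has been extended to other ensembles and decoders [3, 4, 5].

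For $p<1$, the order $M\asymp S(1+p\log(N/S))$ for uniform exact recovery follows from Chartrand–Staneva [6] and Foucart–Pajor–Rauhut–Ullrich [7]. Wang, Xu and Tang [8] found exact recovery thresholds in the limit $M/N\to1$. For other ratios, [8] and Stojnic [9] give lower bounds, and [10, 11] give non-rigorous replica predictions.

For $M/N\to0$, exact answers are known when $p=1$. Donoho and Tanner [12] showed that the thresholds are asymptotically $m$ for a fixed signal and $m/\mathrm e$ for all signals. Wang, Donhauser and Yang [13] showed that, for sufficiently sparse signals and Gaussian noise $e$, the squared error is asymptotically $\|e\|^2/L$. Kur and Pathak [14] refined this. To my knowledge, no exact threshold or error constant was known in this regime for any $0<p<1$.

### New results

We say that an event holds **typically** if there are $C,c>0$ such that its probability is at least $1-\exp(-cM)$ whenever $L\ge C$ and $m\ge C$. The constants depend only on $p$ and on parameters declared fixed. They never depend on $M,N,S,x,e$. For large $M$ and small $c_1$, this covers the range of [1] with $S\ge1$.

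Define
$$\kappa=\frac{(1-p/2)^{2-p}}{(1-p)^{1-p}},\qquad k_p=\frac{2\kappa}{p},\qquad \tau_p=k_p^{2/(2-p)},\qquad \lambda(t)=(t/\tau_p)^{1-p/2}.$$
For $0<t<\tau_p$, let
$$d_p(t)=\inf_{0<a\le1}\frac{1+a^2-(1-\lambda(t)a^p)^{2/p}}{2a},\qquad \Gamma_p(t)=\frac{2-p}{1-d_p(t)^2}.$$
The quotient is at least $(a+\lambda(t)a^{p-1})/2$, and it is less than $1$ at $a=1$. Hence $0<d_p(t)<1$. For fixed $a$ it tends to $a/2$ as $t\to0$, so $\Gamma_p(t)\to2-p$.

**Theorem 1 (sharp form of (II)).** Fix $0<t<\tau_p$ and $\varepsilon>0$.

(a) There is $C_0=C_0(p,t,\varepsilon)$ with the following property. For every $x\in\mathbb R^N$, $e\in\mathbb R^M$ and $0\le S\le tm$, typically, for all $f\in\mathbb R^M$ and all $\hat x\in\Delta_p(\Phi x+e+f)$,
$$\big(\|\hat x-x\|^2+\|e\|^2\big)^{1/2}\le\big(\sqrt{\Gamma_p(t)}+\varepsilon\big)\big(\sigma_S(x)_2^2+\|e\|^2\big)^{1/2}+C_0\|f\|.$$

(b) The constant is optimal. For $S=\lfloor tm\rfloor$ there is $x$ with $\sigma_S(x)_2>0$ such that, typically, every $\hat x\in\Delta_p(\Phi x)$ satisfies
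$$\|\hat x-x\|\ge\big(\sqrt{\Gamma_p(t)}-\varepsilon\big)\sigma_S(x)_2.$$

(c) The range is optimal. Fix $t'>\tau_p$. If $x$ has exactly $S\ge t'm$ nonzero entries, all of equal modulus, then typically $x\notin\Delta_p(\Phi x)$.

In (a), $e$ is noise chosen before the matrix, while $f$ may depend on the matrix. Taking $e=0$ gives (II).

**Corollary 2.** For every $\varepsilon\in(0,1)$ there is $t>0$ such that, for all $x,e$ and $S\le tm$, typically every $\hat x\in\Delta_p(\Phi x+e)$ satisfies
$$\|\hat x-x\|^2\le(2-p+\varepsilon)\,\sigma_S(x)_2^2+(1-p+\varepsilon)\|e\|^2.$$
If $x$ is $S$-sparse, then typically also $\|\hat x-x\|^2\ge(1-p-\varepsilon)\|e\|^2$.

For $t>0$, let $q(t)\in(0,1)$ solve $q-1-\log q=t$. Since $q$ decreases and $\lambda$ increases, there is a unique $t_p\in(0,\tau_p)$ with
$$\lambda(t_p)=q(t_p)^{p/2}.$$

**Theorem 3 (exact range for (I)).** Fix $t>0$.

(a) If $t<t_p$, there is $C=C(p,t)$ such that typically (I) holds for all $1\le S\le tm$, all $x,f$ and all $\hat x\in\Delta_p(\Phi x+f)$.

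(b) If $t>t_p$, then typically some $\lfloor tm\rfloor$-sparse $x$ satisfies $x\notin\Delta_p(\Phi x)$.

**Theorem 4 (sharp quotient property).** Fix $\varepsilon>0$. Typically, the radius of the largest centered Euclidean ball in $\Phi(B_p^N)$ lies within a factor $1\pm\varepsilon$ of $(\tau_pm)^{1/2-1/p}$.

As $p\to1$, the thresholds $\tau_p$ and $t_p$ tend to the Donoho–Tanner values $1$ and $1/\mathrm e$. For every $p<1$ they are strictly larger, because $k_p>1$ and $q(1/\mathrm e)=1/\mathrm e$. For example, $\tau_{1/2}\approx5.67$ and $t_{1/2}\approx2.07$, and the small-sparsity constant at $p=1/2$ is $\sqrt{3/2}$. As $p\to0$, $\tau_p\sim2/p$.

We do not optimize $C_0$, the constant in Theorem 3(a), or the required sizes of $L$ and $m$.

**Method.** Put
$$K=k_pm^{1-p/2}=(\tau_pm)^{1-p/2}.$$
A greedy procedure represents every $y$ as $\Phi z$ with cost $\|z\|_p^p$ at most about $K\|y\|^p$ (Section 2). The main step shows that this cost is optimal for $y$ independent of the matrix, and that every nearly optimal $z$ has $\|z\|^2\approx(1-p)\|y\|^2$ (Section 3). Decoding then reduces to a deterministic problem (Section 4).

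## 2. Preliminaries and the greedy bound

In this section $o(\cdot)$ refers to $L,m\to\infty$. Since $M=2Lm$, we have $m=o(M)$ and $\log N=o(M)$.

If $G$ is an $n\times k$ standard Gaussian matrix and $s\ge0$, then [15, Theorem II.13]
$$\mathbb P(\|G\|>\sqrt n+\sqrt k+s)\le \mathrm e^{-s^2/2},\qquad \mathbb P(s_{\min}(G)<\sqrt n-\sqrt k-s)\le \mathrm e^{-s^2/2},\tag{1}$$
the second for $k\le n$. Hence, for fixed $\zeta>0$, typically
$$\max_i\big|\|A_i\|-1\big|\le\zeta,\qquad\|\Lambda^{\pm1}-I\|\le\zeta.\tag{2}$$

Also, for any deterministic $u$, typically
$$\|(\Phi-A)u\|\le2\zeta\|u\|.\tag{3}$$
Only the spherical case needs proof. There $(\Phi-A)u=\Phi(I-\Lambda^{-1})u$, and $\Lambda$ is independent of $\Phi$. The even moments of a coordinate of a uniform unit vector are at most those of $\mathcal N(0,1/M)$. So $\mathbb E\exp\langle y,\Phi u'\rangle\le\exp(\|y\|^2/2M)$ for each unit $u'$. Integrating over $y\sim\mathcal N(0,\frac M2I)$ gives $\mathbb E\exp(M\|\Phi u'\|^2/4)\le2^{M/2}$. Thus $\mathbb P(\|\Phi u'\|>2)\le\exp(-M/2)$, and conditioning on $\Lambda$ proves (3).

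We use three elementary facts.

* The function $\|\cdot\|_p^p$ is subadditive. By Hölder's inequality, $\|u\|_p^p\le\lambda(t)K\|u\|^p$ if $u$ has at most $tm$ nonzero entries.
* Split the coordinates of $u$, in decreasing order of modulus, into blocks $T_1,T_2,\dots$ of size $b$, the last possibly shorter. Then $\|u_{T_j}\|$ is nonincreasing and, as in [1],
$$\|u_{T_{j+1}}\|^p\le b^{p/2-1}\|u_{T_j}\|_p^p,\qquad\text{hence}\qquad\sum_{j\ge2}\|u_{T_j}\|\le b^{1/2-1/p}\|u\|_p.\tag{4}$$
* *Abel summation.* If $c_j\ge0$ is nonincreasing and $\sum_{i\le j}x_i\le j\gamma$ for all $j$, then $\sum c_jx_j\le\gamma\sum c_j$.

The next construction is matching pursuit with a step size tuned to $p$. It is related to the successive-refinement encoder for sparse regression codes [16].

**Lemma 5.** Fix $\zeta>0$. Typically, every $y\in\mathbb R^M$ equals $\Phi z$ for some $z$ with $\|z\|_p^p\le(1+\zeta)K\|y\|^p$.

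*Proof.* Fix a small $\eta>0$. Call $i$ good for a unit vector $y$ if $|\langle A_i,y\rangle|\ge(1-\eta)/\sqrt m$. For large $L$ this has probability
$$\mathbb P\big(|\mathcal N(0,1)|\ge(1-\eta)\sqrt{2L}\big)\ge\mathrm e^{-(1-\eta)L}.$$
The number of good indices is therefore binomial with mean at least $M\mathrm e^{\eta L}\ge2M$. By Chernoff's bound it is less than $M$ with probability at most $\exp(-M\mathrm e^{\eta L}/8)$.

Take a net of the sphere with mesh $\mathrm e^{-L/2}/3$ and at most $(9\mathrm e^{L/2})^M$ points. Typically every net point has at least $M$ good indices, and $\|A\|\le3\mathrm e^{L/2}$ by (1). If $y_0$ is the net point nearest to a unit vector $y$, then $\|A^\top(y-y_0)\|\le1$. So some index good for $y_0$ has $|\langle A_i,y-y_0\rangle|\le M^{-1/2}\le\eta/\sqrt m$. Together with (2), this shows that typically
$$\max_i\|\Phi_i\|\le1+\eta,\qquad\max_i|\langle\Phi_i,r\rangle|\ge(1-3\eta)\|r\|/\sqrt m\quad\text{for all }r.$$

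Let $\theta=(1-p)/(1-p/2)$, so that $\theta^{p-1}/(2-\theta)=\kappa$. Start with the residual $r=y$. Repeatedly subtract $\pm\theta\|r\|m^{-1/2}\Phi_i$, choosing the signed column most correlated with $r$. Each step multiplies $\|r\|^2$ by at most $1-\beta/m$, where
$$\beta=2\theta(1-3\eta)-\theta^2(1+\eta)^2\in(0,1].$$
The coefficients sum to a vector $z$ with $\Phi z=y$ and
$$\|z\|_p^p\le\theta^pm^{-p/2}\|y\|^p\sum_{k\ge0}(1-\beta/m)^{kp/2}\le\frac{2\theta^p}{p\beta}\,m^{1-p/2}\|y\|^p.$$
As $\eta\to0$, $2\theta^p/(p\beta)\to k_p$. ∎

The next lemma limits how strongly successive blocks of columns can correlate with the earlier ones. It controls every initial segment, as in first-moment bounds for hierarchical random energy models.

**Lemma 6.** Fix $h\in(0,1]$, $J\in\mathbb N$ and $D\ge0$, and let $b=\lceil hm\rceil$. Let $E\subset\mathbb R^M$ be a deterministic subspace of dimension at most $Dm$. Typically both of the following hold.

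(i) Every submatrix $A_T$ of at most $b$ columns has its singular values in $[1-2\sqrt h,1+2\sqrt h]$.

(ii) For all disjoint sets $T_1,\dots,T_J$ of size $b$, put
$$V_j=E+\operatorname{span}\{A_i:i\in T_1\cup\dots\cup T_j\},\qquad w_j=\|P_{V_{j-1}}A_{T_j}\|,$$
where $P_V$ is the orthogonal projection onto $V$. Then $\sum_{i\le j}w_i^2\le(1+h)hj$ for all $j\le J$.

*Proof.* We have
$$\log\binom Nb\le b\log(\mathrm eN/b)=(1+o(1))hM/2.$$
Part (i) follows from (1) with $s=\frac32\sqrt{hM}$ and a union bound.

For (ii), first fix the sets and put $\xi_i=(\sqrt M\,w_i-\sqrt{Dm+Jb}-\sqrt b)_+$. Condition on the columns in $T_1,\dots,T_{i-1}$. In an orthonormal basis of $V_{i-1}$, the matrix $\sqrt MP_{V_{i-1}}A_{T_i}$ is standard Gaussian with at most $Dm+Jb$ rows. By (1), $\xi_i^2/2$ is conditionally dominated by an exponential variable of mean $1$.

With $\nu=(1+h/4)/(1+h/2)$, we get $\mathbb E\exp(\frac\nu2\sum_{i\le j}\xi_i^2)\le(1-\nu)^{-j}$. Hence
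$$\mathbb P\Big(\sum_{i\le j}\xi_i^2>(1+\tfrac h2)hjM\Big)\le(1-\nu)^{-j}\exp\big(-(1+\tfrac h4)hjM/2\big).$$
For large $L,m$ there are at most $\exp((1+\frac h8)hjM/2)$ choices of $T_1,\dots,T_j$. Take a union bound over these choices and over $j\le J$. Since $w_i\le\xi_i/\sqrt M+o(1)$, Minkowski's inequality gives (ii). ∎

Part (i) with $h=1$, together with (4), shows that typically
$$\|Au\|\le3\|u\|+3m^{1/2-1/p}\|u\|_p\qquad\text{for all }u.\tag{5}$$

## 3. Optimality of the greedy bound

**Lemma 7.** Let $\alpha,s\ge0$ and $\delta\le2\alpha s-\alpha^2$. Put $G=\kappa^{-1}\alpha^ps^{2-p}-\delta$. Then $G\ge0$. Moreover, for each $\eta>0$ there is $C_\eta$, depending only on $p$ and $\eta$, such that
$$|\alpha^2-(1-p)\delta|\le\eta\alpha^2+C_\eta G.$$

*Proof.* The case $\alpha=0$ is immediate, so by homogeneity let $\alpha=1$. The function $\varphi(s)=\kappa^{-1}s^{2-p}-2s+1$ is strictly convex. At $s_0=(1-p/2)/(1-p)$ we have $\varphi(s_0)=\varphi'(s_0)=0$. Thus $\varphi\ge0$, and $2|s-s_0|\le\eta+C_\eta\varphi(s)$ for some $C_\eta\ge1$.

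Write $\delta=2s-1-u$ with $u\ge0$. Both claims follow from
$$G=\varphi(s)+u,\qquad1-(1-p)\delta=2(1-p)(s_0-s)+(1-p)u.\qquad∎$$

**Proposition 8.** Fix $H\ge1$ and $t,\varepsilon>0$. There is $h=h(p,H,t,\varepsilon)>0$ with the following property. Fix any $D$, and let $E$ be a deterministic subspace of dimension at most $Dm$. Typically, whenever
$$y\in E,\qquad\|y\|,\|z\|\le H,\qquad\|z\|_p^p\le HK,\qquad\|Az-y\|\le h,$$
the following hold.

(a) $\|z\|_p^p\ge K(\|y\|^p-\varepsilon)$.

(b) If $\|z\|_p^p\le K(\|y\|^p+h)$, then $\big|\|z\|^2-(1-p)\|y\|^2\big|\le\varepsilon$.

(c) If $y=0$ and $|T|\le tm$, then $\|z_{T^c}\|_p^p\ge K\big(q(t)^{p/2}\|z_T\|^p-\varepsilon\big)$.

*Proof.* For small $h$, choose $J>\lceil t/h\rceil$ with $h^{1/2-1/p}J^{1-1/p}\le h$. Assume (5) and the conclusions of Lemma 6, with $L,m$ large enough that $N\ge Jb$. The rest of the proof is deterministic. The symbols $O(\cdot)$ and $o(1)$ now refer to $h\to0$, with bounds depending only on $p,H,t$.

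**Step 1: blocks and residuals.** Sort $z$ into blocks $T_j$ of size $b$. Put
$$a_j=\|z_{T_j}\|,\qquad Z_n=K^{-1}\sum_{j>n}\|z_{T_j}\|_p^p.$$
By (4), for every $n\ge0$,
$$h^{1-p/2}\sum_{j>n}a_j^p\le k_pZ_n+h^{1-p/2}H^p.\tag{6}$$
In particular $\sum_j a_j^p=O(h^{p/2-1})$. Since $a_j$ is nonincreasing,
$$\sum_{j>J}a_j\le a_{J+1}^{1-p}\sum_ja_j^p=O(h^{1/2-1/p}J^{1-1/p})=O(h).\tag{7}$$
For $0\le j\le J$, let $r_j=y-\sum_{i\le j}Az_{T_i}\in V_j$. Then $\|r_j\|=O(1)$ by (5). Also $\|r_J\|=O(h)$ by (7) and Lemma 6(i).

Put $\chi=1-2\sqrt h$, $\alpha_j=\chi a_j$, $\omega_j=w_j/\chi$ and $\gamma=(1+h)h/\chi^2=(1+o(1))h$. Expanding $\|r_{j-1}-Az_{T_j}\|^2$ and using Lemma 6 gives, for $1\le j\le J$,
$$\delta_j:=\|r_{j-1}\|^2-\|r_j\|^2\le2\|r_{j-1}\|\alpha_j\omega_j-\alpha_j^2,\qquad\sum_{i\le j}\omega_i^2\le j\gamma.\tag{8}$$

**Step 2: a potential inequality.** Let $\rho_j=(\|r_j\|^2+\sqrt h)^{1/2}\ge h^{1/4}$. We have $\alpha_j\le H/\sqrt j$ and $\omega_j\le\sqrt{j\gamma}$, so $\alpha_j\omega_j=O(\sqrt h)$. Hence
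$$\rho_{j-1}^2-\rho_j^2=\delta_j\le O(h^{1/4})\rho_{j-1}^2,$$
and therefore, uniformly in $j$,
$$\rho_{j-1}\le(1+o(1))\rho_j.\tag{9}$$
Lemma 7 applies with $\alpha=\alpha_j$, $s=\rho_{j-1}\omega_j$ and $\delta=\delta_j$. Let $G_j\ge0$ be the resulting value of $G$. Concavity of $u\mapsto u^{p/2}$ gives $\rho_{j-1}^p-\rho_j^p\le\frac p2\rho_j^{p-2}\delta_j$. With (9), this yields
$$\rho_{j-1}^p-\rho_j^p+\tfrac p2\rho_j^{p-2}G_j\le(1+o(1))\,k_p^{-1}\alpha_j^p\omega_j^{2-p}.\tag{10}$$

Suppose that $0\le n\le\ell\le J$ satisfy
$$\sum_{\ell<i\le j}\omega_i^2\le(j-n)\gamma\qquad\text{for all }\ell<j\le J.\tag{11}$$
Apply Abel summation from index $n+1$, replacing $\omega_i$ by $0$ for $n<i\le\ell$. This gives $\sum_{\ell<j\le J}\alpha_j^p\omega_j^2\le\gamma\sum_{j>n}\alpha_j^p$. By Hölder's inequality and (6),
$$\sum_{\ell<j\le J}\alpha_j^p\omega_j^{2-p}\le\gamma^{1-p/2}\sum_{j>n}\alpha_j^p\le k_pZ_n+o(1).$$
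Now sum (10), using $\rho_J=o(1)$ and $\rho_j=O(1)$. For some $c=c(p,H)>0$,
$$\rho_\ell^p+c\sum_{\ell<j\le J}G_j\le Z_n+o(1).\tag{12}$$

**Step 3: proofs of (a) and (b).** Condition (11) holds with $n=\ell=0$. Since $\rho_0\ge\|y\|$, (12) proves (a).

Under the hypothesis of (b), it also gives $\sum_{j\le J}G_j=o(1)$. Summing the second inequality of Lemma 7, we obtain for each fixed $\eta>0$
$$\Big|\chi^2\sum_{j\le J}a_j^2-(1-p)\big(\|y\|^2-\|r_J\|^2\big)\Big|\le\eta H^2+o(1).$$
Take $\eta=\varepsilon/(2H^2)$ and use (7). This proves (b).

**Step 4: proof of (c).** Assume $z\ne0$, and put $q=q(t)$ and $n=\lceil t/h\rceil$. Let $\ell$ be the least $j\in(n,J]$ with $\sum_{i\le j}\omega_i^2\ge n\gamma$, or let $\ell=J$ if there is none. By (8), condition (11) holds, and
$$\sum_{j<\ell}\omega_j^2\le n\gamma=t+o(1).$$
By (9) and (12),
$$\|r_{\ell-1}\|^p\le Z_n+o(1).\tag{13}$$

To bound this residual from below, put $\Sigma=\sum_{j<\ell}\alpha_j^2>0$ and
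$$\mu_j=\Big(\frac{\Sigma}{1-q}-\sum_{i\le j}\alpha_i^2\Big)^{-1}\qquad(0\le j<\ell).$$
These numbers increase from $(1-q)/\Sigma$ to $(1-q)/(q\Sigma)$, and $\mu_j/\mu_{j-1}=1+\mu_j\alpha_j^2$. Using (8) and completing the square,
$$\begin{aligned}\mu_j\|r_j\|^2-\mu_{j-1}\|r_{j-1}\|^2&\ge\mu_j\mu_{j-1}\alpha_j^2\|r_{j-1}\|^2-2\mu_j\alpha_j\|r_{j-1}\|\omega_j+\mu_j\alpha_j^2\\&\ge\mu_j\alpha_j^2-(1+\mu_j\alpha_j^2)\omega_j^2.\end{aligned}$$
Sum over $1\le j<\ell$. We have
$$\sum\mu_j\alpha_j^2\ge\sum\log(\mu_j/\mu_{j-1})=-\log q,$$
and Abel summation gives $\sum\mu_j\alpha_j^2\omega_j^2\le\mu_{\ell-1}\gamma\Sigma=O(h)$. Since $r_0=0$,
$$\frac{1-q}{q\Sigma}\|r_{\ell-1}\|^2\ge-\log q-t-o(1)=1-q-o(1).$$
Thus $\|r_{\ell-1}\|^2\ge(q-o(1))\Sigma$.

The first $n$ blocks contain the $nb\ge|T|$ largest coordinates of $z$. Hence $\Sigma\ge\chi^2\|z_T\|^2$ and $KZ_n\le\|z_{T^c}\|_p^p$. Now (13) proves (c). ∎

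## 4. Reduction to a deterministic problem

Write $\mathbb R^B$ for the vectors in $\mathbb R^N$ supported on $B$.

**Proposition 9.** Fix $t,\varepsilon>0$. There is $\zeta\in(0,1)$ with the following property. Given $x,e$ and $0\le S\le tm$, put $\sigma=\sigma_S(x)_2$. Let $B$ index the $S+\lceil\zeta^{-4}m\rceil$ largest coordinates of $x$, with ties broken arbitrarily. For $v\in\mathbb R^B$ define
$$R(v)=\big(\|x-v\|^2+\|e\|^2\big)^{1/2},\qquad F(v)=K^{-1}\|v\|_p^p+R(v)^p.$$
Typically, for all $f$, all $\hat x\in\Delta_p(\Phi x+e+f)$ and all positive
$$W\ge\max\{\|\hat x-x\|,\ \|e\|,\ \sigma,\ \|f\|/\zeta\},$$
the vector $\hat v=\hat x_B$ satisfies
$$\big|\|\hat x-x\|^2+\|e\|^2-(2-p)R(\hat v)^2\big|\le\varepsilon W^2\tag{14}$$
and, for every $v\in\mathbb R^B$ with $R(v)\le4W$,
$$F(\hat v)-\varepsilon W^p\le K^{-1}\|\hat x\|_p^p\le F(v)+\varepsilon W^p.\tag{15}$$

*Proof.* Take $h$ from Proposition 8 with $H=3$ and tolerance $\varepsilon/2$. We choose $\zeta$ small in terms of $p,h,\varepsilon$. This is not circular, because $h$ does not depend on $D$. Constants in $O(\cdot)$ depend only on $p$.

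**Step 1: decoupling.** Put $x'=x_{B^c}$. Then
$$\|x'\|\le\sigma,\qquad\|x'\|_\infty\le\zeta^2\sigma/\sqrt m.\tag{16}$$
Let $U=\mathbb R^B+\operatorname{span}(x')$. Let $P$ be the orthogonal projection onto $U$ if $\|x'\|>\zeta\sigma$, and onto $\mathbb R^B$ otherwise. In both cases $\|x'-Px'\|\le\zeta\sigma$.

Take an independent copy $A''$ of $A$, and set
$$A'=A(I-P)+A''P,\qquad E=\operatorname{range}(AP)+\operatorname{span}(e).$$
The matrix $A'$ has the law of $A$. It is independent of $AP$, and hence of $E$. Also $\dim E\le(t+\zeta^{-4}+3)m$. Conditioning on $E$ shows that the conclusions of Proposition 8 typically hold for $(A',E)$.

Typically (2), (3) for $u=x'$, and Lemma 5 hold as well. Since $\dim U=o(M)$, (1) shows that typically $A|_U$ and $A''|_U$ have singular values within $\zeta/4$ of $1$, and $\|P_UA^\top e\|\le\zeta\|e\|/4$. Consequently $\|(A-A'')P\|\le4$, and
$$\big|\|Au+e\|-(\|u\|^2+\|e\|^2)^{1/2}\big|\le\zeta(\|u\|^2+\|e\|^2)^{1/2}\qquad(u\in U).\tag{17}$$
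We work on the intersection of these events. The conclusion involves only $A$, so the auxiliary randomness is harmless. The events are invariant under scaling $(x,e)$, so we may take $W=1$.

**Step 2: the upper bound in (15).** For $v\in\mathbb R^B$ with $R(v)\le4$, put
$$y(v)=A\big(\Lambda(x_B-v)+Px'\big)+e\in E.$$
The difference $\Phi(x-v)+e+f-y(v)$ equals $(\Phi-A)x'+A(x'-Px')+f$. By (2), (3) and (17),
$$\|\Phi(x-v)+e+f-y(v)\|=O(\zeta),\qquad\|y(v)\|=R(v)+O(\zeta).\tag{18}$$
Add to $v$ the preimage of $\Phi(x-v)+e+f$ given by Lemma 5. The result is feasible, so
$$K^{-1}\|\hat x\|_p^p\le F(v)+O(\zeta^p).\tag{19}$$

**Step 3: the coordinates outside $B$.** Put $z=\hat x_{B^c}$. Then $R(\hat v)^2\le3$ and $\|z\|\le2$. Taking $v=\hat v$ in (19) gives
$$K^{-1}\|z\|_p^p\le R(\hat v)^p+O(\zeta^p)\le2.$$
Splitting the coordinates at modulus $m^{-1/2}$, we obtain
$$\|z\|_1\le\sqrt m\,\|z\|^2+m^{(p-1)/2}\|z\|_p^p=O(\sqrt m).\tag{20}$$
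If $\|x'\|\le\zeta\sigma$, then $P\Lambda z=0$. Otherwise $\|P\Lambda z\|=|\langle x',\Lambda z\rangle|/\|x'\|=O(\zeta)$, by (16) and (20). In both cases $\|(A'-A)\Lambda z\|=O(\zeta)$.

Since $A\Lambda z=\Phi(x-\hat v)+e+f$, (18) gives
$$\|A'\Lambda z-y(\hat v)\|=O(\zeta),\qquad K^{-1}\|\Lambda z\|_p^p\le\|y(\hat v)\|^p+O(\zeta^p).$$
For small $\zeta$, Proposition 8(a) and (b) apply to $\Lambda z$ and $y(\hat v)$. They yield
$$K^{-1}\|z\|_p^p\ge R(\hat v)^p-\tfrac\varepsilon2-O(\zeta^p),\qquad\big|\|z\|^2-(1-p)R(\hat v)^2\big|\le\tfrac\varepsilon2+O(\zeta).$$
The first inequality completes (15). The second gives (14), because
$$\|\hat x-x\|^2+\|e\|^2=R(\hat v)^2+\|z\|^2-2\langle z,x'\rangle$$
and $\langle z,x'\rangle=O(\zeta^2)$ by (16) and (20). ∎

## 5. Proofs of Theorem 1, Corollary 2 and Theorem 4

We apply Proposition 9 with an auxiliary tolerance $\varepsilon_1$. In this section $o(1)$ denotes a quantity that can be made uniformly small by first taking $\varepsilon_1$ small and then $L,m$ large. Write $\lambda=\lambda(t)$.

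**Proof of Theorem 1(a).** Put $C_0=1/\zeta$ and
$$W=(\|\hat x-x\|^2+\|e\|^2)^{1/2},\qquad R_0=(\sigma^2+\|e\|^2)^{1/2}.$$
If $W\le R_0$ or $W\le\|f\|/\zeta$, there is nothing to prove. Otherwise Proposition 9 applies, and we scale so that $W=1$. With $R=R(\hat v)$, it gives
$$(2-p)R^2=1+o(1),\qquad F(\hat v)\le F(v)+o(1)\quad\text{whenever }R(v)\le4.\tag{21}$$
Let $T\subset B$ index the $S$ largest coordinates of $x$. Put $u=(x-\hat v)_T$ and $d=\|u\|/R\in[0,1]$. We test (21) against two competitors.

First suppose $u\ne0$, fix $a\in(0,1]$, and take $v=\hat v+aRu/\|u\|$. Then
$$R(v)^2=R^2(1-2ad+a^2),\qquad\|v\|_p^p\le\|\hat v\|_p^p+\lambda K(aR)^p.$$
So (21) gives
$$1\le\lambda a^p+(1-2ad+a^2)^{p/2}+o(1).$$
Solve for $d$, and choose $a$ to nearly attain the infimum defining $d_p(t)$. This gives $d\le d_p(t)+o(1)$, which also holds when $u=0$.

Second, obtain $v$ from $\hat v$ by setting to zero each coordinate $i\in B\setminus T$ with $|x_i-\hat v_i|>|x_i|$. Then
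$$\|v\|_p\le\|\hat v\|_p,\qquad R(v)\le R,\qquad R(v)^2\le d^2R^2+R_0^2.$$
By (21), $R^2\le d^2R^2+R_0^2+o(1)$. Therefore
$$R_0^2\ge\frac{1-d_p(t)^2}{2-p}-o(1)=\frac1{\Gamma_p(t)}-o(1),$$
which is the required bound. ∎

*Remark.* Suppose $e=0$ and $x$ is supported in a given set of size $S$. Then $x'=0$, and $B$ can be chosen independently of $x$. So a single typical event gives exact recovery of all vectors on that support. Together with part (c), this shows that $\tau_pm$ is also the weak threshold of [8] and the sectional threshold of [9] in our regime.

**Proof of Theorem 1(b).** Fix $0<d<d_p(t)$ and define
$$x_i=\frac d{\sqrt S}\quad(i\le S),\qquad x_i=\sqrt{\frac{1-d^2}{N-S}}\quad(i>S).$$
Then $\|x\|=1$, and $\sigma_S(x)_2^2=1-d^2$ for large $L$. By part (a), typically $\|\hat x-x\|\le W:=\sqrt{\Gamma_p(t)}+1$. Proposition 9 with $e=f=0$ gives
$$F(\hat v)\le F(0)+o(1)=1+o(1).$$

For $i\le S$ put $a_i=\min(\sqrt S|\hat v_i|,d)$, and write $\operatorname{av}$ for the average over $i\le S$. We have $|x_i-\hat v_i|\ge(d-a_i)/\sqrt S$. Also $\|x_{B^c}\|^2=1-d^2-o(1)$, because $|B|/N\to0$. Hence
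$$R(\hat v)^2\ge\operatorname{av}(1-2a_id+a_i^2)-o(1),\qquad K^{-1}\|\hat v\|_p^p\ge\lambda\operatorname{av}(a_i^p)-o(1).\tag{22}$$
By concavity of $u\mapsto u^{p/2}$, it follows that $\operatorname{av}\psi(a_i)\le o(1)$, where
$$\psi(a)=\lambda a^p+(1-2ad+a^2)^{p/2}-1.$$
The function $\psi$ is continuous and vanishes at $0$. It is positive on $(0,1]$ because $d<d_p(t)$. Therefore $\operatorname{av}(a_i)=o(1)$, and (22) gives $R(\hat v)^2\ge1-o(1)$. By (14),
$$\|\hat x-x\|^2\ge2-p-o(1)=\Big(\frac{2-p}{1-d^2}-o(1)\Big)\sigma_S(x)_2^2.$$
It remains to choose $d$ close enough to $d_p(t)$. ∎

**Proof of Theorem 1(c).** Normalize $\|x\|=1$. Then $\|x\|_p^p=S^{1-p/2}\ge\lambda(t')K$, and $\lambda(t')>1$. By (1) and (3), typically $\|\Phi x\|\le1+3\zeta$. Lemma 5 gives a feasible $z$ with $\|z\|_p^p\le(1+\zeta)(1+3\zeta)^pK$. For small $\zeta$ this is less than $\|x\|_p^p$. ∎

**Proof of Corollary 2.** The upper bound follows by squaring Theorem 1(a) with $f=0$ and using $\Gamma_p(t)\to2-p$. If $x$ is $S$-sparse and $e\ne0$, the upper bound lets us take $W=2\|e\|$ in Proposition 9. The lower bound then follows from (14) and $R(\hat v)\ge\|e\|$. ∎

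**Proof of Theorem 4.** Lemma 5 shows that the radius is at least $((1+\zeta)K)^{-1/p}$.

Conversely, take $x=0$, $S=0$ and a fixed unit vector $e$. By Corollary 2 we may use $W=2$ in (15). Since $F(\hat v)\ge1$, every preimage $z$ of $e$ has $\|z\|_p^p\ge(1-o(1))K$. So the radius is at most $(1+o(1))K^{-1/p}$. Finally, $K^{-1/p}=(\tau_pm)^{1/2-1/p}$. ∎

## 6. Proof of Theorem 3

**Proof of (a).** The right side of (I) is nonincreasing in $S$, so take $S=\lfloor tm\rfloor$. Since $t<t_p$, we have $\lambda:=\lambda(t)<q(t)^{p/2}<1$.

Apply Proposition 8 with $E=\{0\}$, $H=3$ and tolerance $\varepsilon_1$. Let $\zeta=\min(h,\varepsilon_1)$, and assume also (2) and the conclusion of Lemma 5. These events do not depend on $x$ or $f$. Here $o(1)$ refers to $\varepsilon_1\to0$.

Put $u=\hat x-x$, so that $\Phi u=f$. We claim that
$$\|u\|\le\zeta^{-1}\big(\|f\|+K^{-1/p}\sigma_S(x)_p\big).$$
This suffices, because $K^{-1/p}\le S^{1/2-1/p}$. Suppose the claim fails, and scale so that $\|u\|=1$. Then $\|f\|\le\zeta$ and $\sigma_S(x)_p^p\le\zeta^pK$.

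Lemma 5 and minimality give $\|\hat x\|_p^p\le\|x\|_p^p+2K\|f\|^p$. If $T$ indexes the $S$ largest coordinates of $x$, subadditivity yields
$$\|u_{T^c}\|_p^p\le\|u_T\|_p^p+2\sigma_S(x)_p^p+2K\|f\|^p.$$
This remains true when $T$ is replaced by the set of the $S$ largest coordinates of $u$. With that choice,
$$K^{-1}\|u_{T^c}\|_p^p\le\lambda\|u_T\|^p+4\zeta^p,\qquad K^{-1}\|u\|_p^p\le2\lambda\|u_T\|^p+4\zeta^p.$$
Thus Proposition 8(c) applies to $z=\Lambda u$, and it gives
$$\big(q(t)^{p/2}-\lambda\big)\|u_T\|^p\le o(1).$$
So $\|u_T\|=o(1)$ and $K^{-1}\|u\|_p^p=o(1)$. By (4), $\|u_{T^c}\|\le S^{1/2-1/p}\|u\|_p=o(1)$. For small $\varepsilon_1$ this contradicts $\|u\|=1$. ∎

For (b) we need a flat sparse vector with a short image. We combine a second moment bound with concentration, a device due to Frieze [17].

**Lemma 10.** Fix $t,\zeta>0$ and let $S=\lfloor tm\rfloor$. Typically there is a vector $u$, with $S$ entries equal to $S^{-1/2}$ and the rest zero, such that $\|Au\|\le\sqrt{q(t)}+\zeta$.

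*Proof.* Here $o(\cdot)$ refers to $L,m\to\infty$. Put $q=q(t)$ and $n=\lfloor N/S\rfloor$, so that $S\log n=tM/2+o(M)$. Take $S$ disjoint groups of $n$ indices. Let $\mathcal U$ consist of the $n^S$ vectors with exactly one nonzero entry, equal to $S^{-1/2}$, in each group and no other nonzero entries.

Let $X$ count the $u\in\mathcal U$ with $\|Au\|^2\le q$. By Cramér's theorem, each $u$ is counted with probability
$$\pi=\mathbb P(\chi_M^2\le qM)=\exp(-tM/2+o(M)).$$

Suppose $u,u'$ share $k$ indices. Put $r=k/S$, $\beta=(1-r)/(1+r)$ and $\nu=1/q-1$. Then $M(\|Au\|^2+\|Au'\|^2)/(1+r)$ has the law of $Q+\beta Q'$, where $Q,Q'$ are independent $\chi_M^2$ variables. If both vectors are counted, this quantity is at most $(1+\beta)qM$. Markov's inequality for $\exp(-\nu(Q+\beta Q')/2)$ gives
$$\mathbb P(\text{both are counted})\le\exp\big(-\tfrac M2(g(1)+g(\beta))\big),\qquad g(\beta)=\log(1+\beta\nu)-\beta\nu q.$$
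We have $g(0)=0$ and $g(1)=t$, and
$$\frac{g'(\beta)}{1-\beta}=\frac{\nu^2}{(1+\nu)(1+\beta\nu)}$$
is decreasing. Thus $g$ is a concave function of the variable $2\beta-\beta^2\in[0,1]$. It follows that
$$g(\beta)\ge t(2\beta-\beta^2)\ge\frac{2t\beta}{1+\beta}=t(1-r).$$
The pair probability is therefore at most $\pi^2n^k\exp(o(M))$, uniformly in $k$.

The proportion of pairs sharing $k$ indices is at most $\binom Skn^{-k}$. Hence $\mathbb EX^2\le2^S\exp(o(M))(\mathbb EX)^2$. Since $S=o(M)$,
$$\mathbb P(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\exp(-o(M)).$$

Finally, $Y=\min_{u\in\mathcal U}\|Au\|$ is an $M^{-1/2}$-Lipschitz function of the standard Gaussian matrix $\sqrt MA$. Gaussian concentration gives
$$\mathbb P(|Y-\mathbb EY|>\zeta/2)\le2\exp(-\zeta^2M/8).$$
For large $L,m$ the last two displays force $\mathbb EY\le\sqrt q+\zeta/2$. So typically $Y\le\sqrt q+\zeta$. ∎

**Proof of Theorem 3(b).** Take $u$ from Lemma 10 and put $x=\Lambda^{-1}u$, so that $\Phi x=Au$. By (2),
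$$K^{-1}\|x\|_p^p\ge(1-\zeta)^p(\lambda(t)-o(1)).$$
Lemma 5 gives $z$ with $\Phi z=\Phi x$ and
$$K^{-1}\|z\|_p^p\le(1+\zeta)\big(\sqrt{q(t)}+\zeta\big)^p.$$
Since $t>t_p$, we have $\lambda(t)>q(t)^{p/2}$. For small $\zeta$ and large $m$, it follows that $\|z\|_p<\|x\|_p$. ∎
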